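\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FB}{\mathrm{FB}}
\newcommand{\FBt}{\widetilde{\mathrm{FB}}}

\begin{document}
\title[Divisors on toric F-blowups]{Divisors on toric F-blowups: level two and dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ch\'avez-Mart\'inez, Duarte and Yasuda showed that a toric divisor appears on the normalized limit F-blowup if its weight vector takes the value one at an interior lattice point of the dual cone. We prove a necessary and sufficient condition for appearance when this value is at most two, and the same condition without any hypothesis in dimension three. Both bounds are optimal for this criterion. It follows that all essential divisors appear for every toric threefold and every $\QQ$-factorial Gorenstein toric fourfold, and that the normalized limit F-blowup of a toric threefold has a small resolution. In each dimension at least four, we construct an essential divisor whose center on every F-blowup has dimension at most two.
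\end{abstract}
\maketitle

\section{Introduction}

The F-blowups of a variety in positive characteristic are the universal birational flattenings of the iterates of Frobenius \cite{Yas}. They need not be smooth, but one may hope that they extract the divisors which no resolution can avoid. Ch\'avez-Mart\'inez, Duarte and Yasuda posed this as an analog of the Nash problem.

\begin{problem}[{\cite[Problem 1.1]{CDY}}]\label{prob}
Is every essential divisor over a normal variety a prime divisor on its sufficiently high F-blowups?
\end{problem}

We consider the affine toric variety $X$ of a strongly convex rational polyhedral cone $\sigma\subset N_\RR$ of full dimension $d$, and write $M$ for the dual lattice of $N$. In any characteristic, the inclusions $M\subset(1/l)M$ define F-blowups $\FB_{(l)}(X)$, which stabilize for large $l$ \cite{Yas}. The normalization $\FBt_{(\infty)}(X)$ of the stable one is given by a subdivision $\Delta$ of $\sigma$. For a primitive $w\in\sigma\cap N$, let $E_w$ be the associated divisor over $X$ and let $\tau_w$ be the smallest cone of $\Delta$ containing $w$. Thus $E_w$ appears on $\FBt_{(\infty)}(X)$ exactly when $\tau_w$ is a ray.

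The main theorem of \cite{CDY} says that $\tau_w$ is a ray if $w(a)=1$ for some $a\in(\sigma^\vee)^\circ\cap M$. It covers the divisors on moderate toric resolutions, but many singularities have no such resolution \cite{KY}. Ch\'avez-Mart\'inez, Kaijima and Yasuda \cite{CKY} answered Problem \ref{prob} affirmatively for $\QQ$-factorial terminal toric threefolds (see also \cite{Ked}), and Kaijima \cite{Kai} did so for $\QQ$-factorial canonical ones. In the other direction, a computer search in \cite{CKY} found toric fourfolds with an essential divisor whose center has codimension two.

A primitive $w$ cannot span a ray of $\Delta$ if it is a sum of two nonzero lattice points of $\tau_w$. Our main result says when this is the only obstruction.

\begin{thm}[Theorems \ref{thm:two} and \ref{thm:three}, Example \ref{exa:sharp}]\label{thm:main}
Let $w\in\sigma\cap N$ be primitive. Assume one of the following:
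\begin{enumerate}
\item $w(a)\le2$ for some $a\in(\sigma^\vee)^\circ\cap M$;
\item $w$ lies in a face of $\sigma$ of dimension at most $3$.
\end{enumerate}
Then $\RR_{\ge0}w\in\Delta$ if and only if $w$ is not a sum of two nonzero elements of $\tau_w\cap N$. Both bounds are optimal: the equivalence fails in an example with $w(a)=3$ and $d=4$.
\end{thm}

There are two notions of essential divisor, due to Ishii and Koll\'ar and to Bouvier and Gonzalez-Sprinberg (BGS). They differ when $\sigma$ is not simplicial. Unless we specify BGS, ``essential'' means essential in either sense.

\begin{cor}[Corollaries \ref{cor:ess}--\ref{cor:gor}]\label{cor:intro}
Under (1) or (2), if $E_w$ is essential, then it appears on $\FBt_{(\infty)}(X)$. Moreover:
\begin{itemize}
\item If $d=3$, then all essential divisors appear, and $\FBt_{(\infty)}(X)$ has isolated singularities and a small toric resolution.
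\item If $X$ is Gorenstein, then all essential divisors of discrepancy at most one appear. If in addition $d=4$, then all BGS essential divisors appear.
\end{itemize}
\end{cor}

For tame abelian quotients, $\FB_{(\infty)}(X)$ is the $G$-Hilbert scheme \cite{Yas,TY}. The last assertion therefore applies to the $G$-Hilbert scheme of every finite abelian $G\subset\mathrm{SL}_4(\mathbb C)$.

We also show that essential divisors can be contracted much further than in the examples of \cite{CKY}.

\begin{thm}[Theorem \ref{thm:surface}]
For every $d\ge4$, some $d$-dimensional $\QQ$-factorial affine toric variety has an essential divisor whose center on every F-blowup has dimension at most two.
\end{thm}

\begin{rem}
Example \ref{exa:95} gives an essential divisor with $w(a)=4$ which does not appear, and a Gorenstein example of dimension six. Although Theorem \ref{thm:main} is sharp, we do not know whether an \emph{essential} divisor with $w(a)=3$ can fail to appear.
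\end{rem}

\begin{rem}Our neighbors are modeled on those of Scarf in integer programming, and our shadows are cells of weighted Voronoi diagrams. For simplicial $\sigma$ of dimension three, the maximal cones of $\Delta$ correspond to cones spanned by neighbors of a $4\times3$ matrix. B\'ar\'any and Scarf \cite{BS} described these for generic matrices. Their work is the closest precedent for case (2), whose novelty lies chiefly in allowing cones with any number of rays.
\end{rem}

The base field $k$ is arbitrary. Section \ref{sec:prelim} fixes notation and describes $\Delta$. Section \ref{sec:split} shows that essential vectors do not split in $\Delta$. Section \ref{sec:shadow} expresses $\tau_w$ by means of a star-shaped set of dimension $d-1$, and Section \ref{sec:ties} studies this set when $d=3$. Section \ref{sec:main} contains the main proofs and the examples.

\section{Preliminaries}\label{sec:prelim}

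\subsection{Lattices and orders}
Put $C:=\sigma^\vee$. For $x,y\in M_\RR$, write $x\le y$, and say that $x$ is \emph{below} $y$, if $y-x\in C$. Write $x<y$ if $y-x\in C^\circ$. Set
\[
M_x:=\{m\in M\mid m\le x\}.
\]
This set depends only on the integers $\lfloor\rho(x)\rfloor$, where $\rho$ runs over the primitive ray generators of $\sigma$. Hence there are finitely many such sets up to translation, and for $c\in C^\circ$ and small $\varepsilon>0$,
\begin{equation}\label{eq:local}
M_{x+\varepsilon c}=M_x,\qquad M_{x-\varepsilon c}=\{m\in M\mid m<x\}.
\end{equation}
For $v\in N_\RR$, a point of $M_x$ is \emph{$v$-optimal at $x$} if it maximizes $v$ on $M_x$. Such a point exists if and only if $v\in\sigma$.

\subsection{Essential divisors}
We only need the following combinatorial descriptions. The divisor $E_w$ is BGS essential if and only if $w$ belongs to the Hilbert basis of $\sigma\cap N$ \cite[Theorem 1.10]{BGS}. Let $S_\sigma$ be the set of lattice points in the relative interiors of the singular faces of $\sigma$. The essential divisors of Ishii and Koll\'ar are the $E_w$ with $w$ minimal in $S_\sigma$ for the order defined by $\sigma$ \cite[Corollaries 3.17 and 3.18]{IK}. For simplicial $\sigma$, the two notions agree on exceptional divisors. See \cite[Appendix]{CDY} for this and for arbitrary base fields.

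\subsection{F-blowups}
The next statement is a form of the description of $\Delta$ in \cite[Proposition 3.5]{Yas}; compare \cite{Reid} for $G$-Hilbert schemes.

\begin{prop}\label{prop:fan}
The fan $\Delta$ is the common refinement of the outer normal fans of the polyhedra $\operatorname{conv}M_x$, $x\in M_\RR$. Thus
\begin{equation}\label{eq:tau}
\tau_w=\{v\in N_\RR\mid\text{at every $x$, every $w$-optimal point is $v$-optimal}\}.
\end{equation}
Moreover, $\FBt_{(\infty)}(X)$ dominates every $\FB_{(l)}(X)$.
\end{prop}

\begin{proof}
The module $k[C\cap(1/l)M]$ is a direct sum of rank one modules indexed by $x\in(1/l)M/M$. The summand for $x$ has exponent set $C\cap(x+M)=x-M_x$, so it is isomorphic to the monomial fractional ideal with exponent set $-M_x$. Flattening the sum means making all these ideals invertible. The normalization of $\FB_{(l)}(X)$ is therefore given by the common refinement of the normal fans for $x\in(1/l)M$. By \eqref{eq:local}, each of the finitely many translation classes of sets $M_x$ occurs for an open set of $x$. Hence all classes occur when $l$ is large.
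\end{proof}

Let $w\in\sigma^\circ$. A \emph{tie} of $w$ is the difference of two distinct points which are $w$-optimal at the same $x$. By Proposition \ref{prop:fan}, the span of $\tau_w$ is the orthogonal space of the ties. Hence
\begin{equation}\label{eq:dim}
\dim\bigl(\text{center of $E_w$ on }\FBt_{(\infty)}(X)\bigr)=d-\dim\tau_w=\dim\langle\text{ties of }w\rangle_\RR .
\end{equation}
Ties play the role of the critical arrows of \cite{CDY}, and \eqref{eq:dim} is the dimension formula of \cite{CKY}.

\section{Splittings}\label{sec:split}

\begin{defn}
A \emph{splitting} of $w$ is an element $v\in N\setminus\{0,w\}$ with $v,\,w-v\in\tau_w$.
\end{defn}

\begin{lem}\label{lem:face}
Let $\mu$ be a face of $\sigma$ containing $w$. Regard it as a full-dimensional cone for the lattice $N\cap\langle\mu\rangle_\RR$. Then $\mu$ and $\sigma$ give the same cone $\tau_w$.
\end{lem}

\begin{proof}
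Let $\pi\colon M\to M':=M/(M\cap\mu^\perp)$ be the projection. Since $\tau_w\subset\mu$, it suffices by \eqref{eq:tau} to show $\pi(M_x)=M'_{\pi(x)}$. One inclusion is clear. For the other, choose $c\in C\cap M$ with $\sigma\cap c^\perp=\mu$. If $\pi(m)\le\pi(x)$, then $m-jc\le x$ for $j\gg0$.
\end{proof}

The projection $\pi$ maps $C^\circ$ into $(\mu^\vee)^\circ$, and an essential $w$ remains essential for $\mu$. We may therefore assume $w\in\sigma^\circ$ in our proofs.

\begin{lem}\label{lem:ess}
If $E_w$ is essential, then $w$ has no splitting.
\end{lem}

\begin{proof}
This is clear for elements of the Hilbert basis. Let $w$ be minimal in $S_\sigma$. We may assume that $w\in\sigma^\circ$, so that $\sigma$ is singular. Suppose that $v$ is a splitting. By minimality, $v$ and $w-v$ lie in the relative interiors of smooth faces of $\sigma$. These faces belong to $\Delta$, since F-blowups do not modify the smooth locus. Hence they are contained in $\tau_w$.

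Let $\rho_1,\dots,\rho_n$ be the distinct primitive ray generators of these two faces. Then $w$ is a positive combination of the $\rho_i$. If $m$ is $w$-optimal at $x$, it is $\rho_i$-optimal, so the proof of Lemma \ref{lem:face} gives
\begin{equation}\label{eq:floor}
\rho_i(m)=\lfloor\rho_i(x)\rfloor\qquad(1\le i\le n).
\end{equation}
Consider $\iota:=(\rho_i)_i\colon M\to\ZZ^n$. If all $\rho_i$ vanish at $x\in M_\RR$, then $w(x-m)=0$, so $x=m\in M$. A real subspace contained in $M$ is zero, so $\iota$ is injective. Next take $x$ with $\rho_i(x)=0$ and $\rho_j(x)\notin\ZZ$ for $j\ne i$. Applying \eqref{eq:floor} at $x$ and at $x-\varepsilon c$ with $c\in C^\circ$, we find the $i$-th unit vector in $\iota(M)$. Thus the $\rho_i$ form a basis of $N$.

Finally, if $0\le\rho_i(x)<1$ for all $i$, then $m=0$ and $x\in C$. Hence $C=\{\rho_1,\dots,\rho_n\ge0\}$ and $\sigma$ is smooth, a contradiction.
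\end{proof}

\section{Shadows and neighbors}\label{sec:shadow}

Fix a primitive $w\in\sigma^\circ\cap N$ and a point $p\in C^\circ$ with $w(p)=1$. We call $w(x)$ the \emph{level} of $x$, and abbreviate $w$-optimal to \emph{optimal}. Put
\[
V:=w^\perp,\qquad\Lambda:=V\cap M,\qquad\bar x:=x-w(x)p\in V.
\]
We shall need to deform $C$. A \emph{gauge} is a convex, positively homogeneous function $f\colon V\to\RR$ which is positive away from $0$. It defines the cone
\[
C_f:=\{x\in M_\RR\mid f(\bar x)\le w(x)\}.
\]
We have $C=C_{f_\sigma}$ for a unique gauge $f_\sigma$. When a gauge $f$ is under discussion, the order, optimal points and ties refer to $C_f$. With
\[
h_m(y):=w(m)+f(y-\bar m),
\]
the relation $m\le x$ means $h_m(\bar x)\le w(x)$. Only finitely many lattice points of nonnegative level lie below points of a given bounded set. We use this local finiteness freely.

\begin{defn}
The \emph{shadow} of $f$ is
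\[
\Omega_f:=\{y\in V\mid h_0(y)<h_s(y)\text{ for all $s\in M$ with }w(s)>0\}.
\]
A \emph{neighbor} of $f$ is an element $m\in M$ with $w(m)\ge0$ and $\Omega_f\cap(\Omega_f+\bar m)\ne\emptyset$.
\end{defn}

The translate $\Omega_f+\bar m$ consists of the projections $\bar x$ of the points $x$ at which $m$ is optimal. These translates cover $V$. The shadow is open. It is bounded because $\min_{w(s)=1}h_s$ is continuous and $\Lambda$-periodic. It is star-shaped about $0$: if $0$ is optimal at $x$, then it is optimal at $tx$ for $0\le t\le1$, since $0\le tx\le x$. The definition also gives
\begin{equation}\label{eq:scale}
\Omega_f\subset\Omega_{tf}\qquad(0<t\le1).
\end{equation}

\begin{lem}\label{lem:nb}
Every neighbor $m$ is optimal at some $x\ge0$. The ties are precisely the nonzero neighbors of level $0$.
\end{lem}

\begin{proof}
Choose $x',x''$ with the same projection such that $0$ is optimal at $x'$ and $m$ is optimal at $x''$. If $x'\le x''$, take $x=x''$. Otherwise $m\le x''\le x'$. This forces $w(m)=0$, and we take $x=x'$. When $w(m)=0$, both $0$ and $m$ are optimal at $x$. Conversely, if both are optimal at $x$, then $\bar x\in\Omega_f\cap(\Omega_f+\bar m)$.
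\end{proof}

\begin{prop}\label{prop:nb}
The cone $\tau_w$ consists of the $v\in N_\RR$ which are nonnegative on all neighbors of $f_\sigma$.
\end{prop}

\begin{proof}
Elements of $\tau_w$ have this property by Lemma \ref{lem:nb} and \eqref{eq:tau}. Conversely, let $v$ be nonnegative on neighbors. The set of ties is symmetric, so $v$ vanishes on it. We may thus define $\varphi(x):=v(m)$ for any $m$ optimal at $x$.

If $m,m'$ are optimal at $x$ and $x+tp$ respectively, with $t\ge0$, then $m'-m$ is a neighbor. So $\varphi$ is nondecreasing in the direction $p$. By \eqref{eq:local}, the restriction of $\varphi$ to a line of direction $c\in C^\circ$ is a step function, whose jump at a given point does not depend on $c$. Hence $\varphi$ is nondecreasing in all these directions. For $m'\in M_x$ we obtain
\[
v(m')=\varphi(m')\le\varphi(x+\varepsilon p)=\varphi(x).
\]
By \eqref{eq:tau}, $v\in\tau_w$.
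\end{proof}

We call $f$ \emph{strictly convex} if $f(y+y')<f(y)+f(y')$ unless $y,y'$ lie on a common ray. In that case a sum of two linearly independent vectors of $C_f$ lies in $C_f^\circ$.

\begin{lem}\label{lem:approx}
For a gauge $f$ and a finite set $Y\subset\Omega_f$, there is a strictly convex gauge $f'$ with $Y\subset\Omega_{f'}\subset\Omega_f$.
\end{lem}

\begin{proof}
Take $f':=(1+\varepsilon)f+\delta|\cdot|$, with a Euclidean norm and $0<\delta\ll\varepsilon\ll1$. For $y\in Y$ we have $f'(y)<\min_{w(s)>0}h_s(y)$. Since $f'\ge f$, this gives $y\in\Omega_{f'}$.

Choose $R$ with $\Omega_f\subset\{|y|<R\}$. As $\Omega_{f'}$ is star-shaped, it remains to show that it contains no $y\notin\Omega_f$ with $|y|\le R$. For such $y$ there is $s\in M$ with $f(y)-f(y-\bar s)\ge w(s)\ge1$. In particular $|y-\bar s|\le R'$, where $R'$ depends only on $f$ and $R$. Therefore
\[
f'(y)-f'(y-\bar s)\ge(1+\varepsilon)w(s)-\delta R'\ge w(s).\qedhere
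\]
\end{proof}

\section{Ties in dimension three}\label{sec:ties}

In this section $d=3$. We call a gauge $f$ \emph{unsplit} if no $v\in N\setminus\{0,w\}$ satisfies $0\le v\le w$ on all neighbors of $f$. By Proposition \ref{prop:nb}, $f_\sigma$ is unsplit exactly when $w$ has no splitting.

The following lemma is the key step. It turns a limit of ties into an actual tie in another direction.

\begin{lem}\label{lem:key}
Let $f$ be strictly convex and unsplit. Suppose that two distinct points of $\Lambda$ lie below $z\in M_\RR$, and that no $s\in M$ of positive level satisfies $s<z$. Then there are distinct $m_1,m_2\in\Lambda$ below $z$ and a tie which is not parallel to $m_1-m_2$.
\end{lem}

\begin{proof}
\emph{Step 1: a lowest point.} The points $x\le z$ having two distinct points of $\Lambda$ below them form a compact set. Let $x_0$ be one of least level. Then $w(x_0)>0$, and
\begin{equation}\label{eq:empty}
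\text{no $s\in M$ with $w(s)\ge0$ satisfies }s<x_0.
\end{equation}
For $w(s)>0$ this follows from the hypothesis. If $s\in\Lambda$ and $s<x_0$, we could lower $x_0$ by moving it slightly toward another point of $\Lambda$ below it.

By convexity and a translation, we may assume that $0,\ell\le x_0$ with $\ell\in\Lambda$ primitive. We look for a tie not parallel to $\ell$.

\emph{Step 2: using that $f$ is unsplit.} Choose $v\in N$ with $v(\ell)=0$ and $v(\Lambda)=\ZZ$. Then $(v,w)\colon M\to\ZZ^2$ is surjective. Adding a multiple of $w$, we arrange $0\le v(x_0)\le w(x_0)$. The vector $w-v$ has the same properties. As $f$ is unsplit, we may therefore assume that $v(m)<0$ for some neighbor $m$.

By Lemma \ref{lem:nb}, $m$ is optimal at some $x_1\ge0$. Among the lattice points below $x_1$ on which $v\ge0$, let $b$ have the largest level. Then $w(m)\ge w(b)$ and $v(m)<v(b)$. Translate $x_1,m,b$ by a common lattice vector so that $w(b)=0$ and $v(b)=1$. Then replace $x_1$ by $x_1+\varepsilon p$ with $\varepsilon>0$ small. Putting
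\[
S:=\{s\in M\mid v(s)\le0,\ w(s)\ge0\},
\]
we now have $m\in S$, $m<x_1$ and $b<x_1$. By the choice of $b$,
\begin{equation}\label{eq:inS}
\text{every lattice point of positive level below $x_1$ belongs to }S.
\end{equation}

\emph{Step 3: a point above just one element of $S$.} The set $U:=S+C_f$ is the epigraph of $h:=\min_{s\in S}h_s$, which is locally a minimum of finitely many continuous functions. We have $b\notin U$ and $x_1\in U^\circ$, so the open segment $(b,x_1)$ meets $\partial U$. Hence
\[
O:=\{y\in V\mid b<y+h(y)p<x_1\}
\]
is open and nonempty.

For $s\ne s'$, the closed set $\{h_s=h_{s'}\}$ has empty interior. Otherwise the boundaries of $s+C_f$ and $s'+C_f$ would coincide near some point $x$ off the line through $s$ and $s'$. But $x+\varepsilon(x-s)$ lies on the first boundary, and lies in $s'+C_f^\circ$ by strict convexity.

Thus, for some $y\in O$, the minimum defining $h(y)$ is attained only once. The point $x:=y+h(y)p$ satisfies $b<x<x_1$, and exactly one $s\in S$ lies below it.

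\emph{Step 4: the point $s$ has level $0$.} Suppose that $w(s)>0$. The linear form
\[
\lambda:=v-\frac{v(x_0)}{w(x_0)}\,w
\]
satisfies $\lambda(b)=1$ and $\lambda(s)\le0$. So it vanishes at a point $q$ of the path $[b,x]\cup[x,s]$. We have $q\le x$, and $b\le q$ or $s\le q$.

Since $d=3$, the vectors $x_0,\,x_0-\ell\in C_f$ form a basis of $\ker\lambda$. Write $q=\alpha x_0+\beta(x_0-\ell)$ and $j:=\lfloor\alpha\rfloor$, so that
\[
q-j\ell=(\alpha-j)x_0+(\beta+j)(x_0-\ell).
\]
The point $j\ell$ belongs to $S\setminus\{s\}$, so it is not below $q$. Hence $\beta+j<0$. Now $x_0-(q-j\ell)$ is a combination of $x_0$ and $x_0-\ell$ with positive coefficients, so $q-j\ell<x_0$. Thus $b-j\ell<x_0$ or $s-j\ell<x_0$, contrary to \eqref{eq:empty}.

We conclude that $w(s)=0$. By \eqref{eq:inS}, no lattice point of positive level lies below $x$. Hence $b$ and $s$ are both optimal at $x$. Since $v(b-s)\ge1$, the tie $b-s$ is not parallel to $\ell$.
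\end{proof}

\begin{prop}\label{prop:ties}
A strictly convex unsplit gauge $f$ has two linearly independent ties.
\end{prop}

\begin{proof}
By \eqref{eq:scale}, $tf$ is unsplit for $0<t\le1$. Let $I$ be the set of $t\in(0,1]$ for which $tf$ has a tie. If $0\ne\ell\in\Lambda$ and $tf(\ell)<1$, then $0,\ell\in\Omega_{tf}$, so $I\ne\emptyset$. The set $I$ is open, because for fixed $y$ the condition $y\in\Omega_{tf}$ is open in $t$.

To see that $I$ is closed, let $t_n\in I$ converge to $t>0$. Choose $0\ne\ell_n\in\Lambda$ and $y_n$ with $y_n,\,y_n-\ell_n\in\Omega_{t_nf}$. For large $n$ these points lie in the bounded set $\Omega_{tf/2}$. Passing to a subsequence, we may assume $\ell_n=\ell$ and $y_n\to y$. For the gauge $tf$ we then have
\[
H:=\max\{h_0(y),h_\ell(y)\}\le h_s(y)\qquad\text{whenever }w(s)>0.
\]
Lemma \ref{lem:key} applies to $z=y+Hp$ and gives $t\in I$.

Thus $1\in I$, and for the gauge $f$ two points of $\Lambda$ are optimal at some $z$. Apply Lemma \ref{lem:key} to this $z$. The difference $m_1-m_2$ is now itself a tie, and the lemma supplies a second one.
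\end{proof}

\section{Main results}\label{sec:main}

\begin{thm}\label{thm:two}
Let $w\in\sigma\cap N$ be primitive, and let $a\in C^\circ\cap M$ satisfy $w(a)\le2$. Then either $\RR_{\ge0}w\in\Delta$, or $w(a)=2$ and $w$ has a splitting.
\end{thm}

\begin{proof}
We may assume $w\in\sigma^\circ$. Take $p=a/w(a)$, so that $\bar a=0$, and write $\Omega:=\Omega_{f_\sigma}$. Let $L\subset\Lambda$ be the subgroup generated by the ties, and put $\Gamma:=M/(L+\ZZ a)$. The open sets
\[
U_\gamma:=\bigcup_{m\in\gamma}(\Omega+\bar m)\qquad(\gamma\in\Gamma)
\]
cover $V$. Each is connected, since $\Omega$ is connected and meets its translate by any tie.

If $\Omega+\bar m$ meets $\Omega+\bar m'$ and $w(m-m')=jw(a)$ with $j\in\ZZ$, then $m-m'-ja$ is zero or a tie. Thus
\begin{equation}\label{eq:color}
\text{translates that meet and have congruent levels mod $w(a)$ have equal classes.}
\end{equation}
Since $w(a)\le2$, no point lies in three of the sets $U_\gamma$. The nerve of the covering is therefore a connected graph. It has no cycle. Indeed, as the $U_\gamma$ are connected, a cycle would be homotopic to the image of a loop of $V$ under the map to the nerve given by a partition of unity, whereas $V$ is simply connected.

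The nerve is a Cayley graph of the abelian group $\Gamma$. If $\gamma$ and $\gamma'\ne\pm\gamma$ were both adjacent to $0$, then $0,\gamma,\gamma+\gamma',\gamma'$ would be a cycle. So either $\Gamma=0$, or the vertices adjacent to $0$ are $\pm\gamma$ for a generator $\gamma$ of $\Gamma$.

If $\Gamma$ is finite, then $L$ has rank $d-1$, and $\tau_w$ is a ray by \eqref{eq:dim}. Suppose that $\Gamma\cong\ZZ$. Represent $\gamma$ by $g\in M$ such that $\Omega+\bar g$ meets $\Omega$. By \eqref{eq:color}, $w(a)=2$ and $w(g)$ is odd. Adding a multiple of $a$, we arrange $w(g)=1$. Then $M/L$ is free with basis $g$ and $g':=a-g$. The dual basis gives $v,v'\in N$ with $w=v+v'$.

Every neighbor has class $0$ or $\pm\gamma$, so modulo $L$ it equals $ja$, $g+ja$ or $g'+ja$. Its level is nonnegative, so $j\ge0$. Hence $v$ and $v'$ are nonnegative on neighbors, and $v$ is a splitting by Proposition \ref{prop:nb}.
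\end{proof}

\begin{thm}\label{thm:three}
Let $w$ be a primitive lattice vector in a face of $\sigma$ of dimension at most three. Then either $\RR_{\ge0}w\in\Delta$ or $w$ has a splitting.
\end{thm}

\begin{proof}
We may assume $w\in\sigma^\circ$ and $d\le3$. The case $d=1$ is trivial.

Let $d=2$, and suppose that $\tau_w$ is not a ray. There are no ties, so the interval $\Omega_{f_\sigma}$ is disjoint from its nonzero $\Lambda$-translates. Choose $v\in N$ with $v(\Lambda)=\ZZ$ and $0\le v(p)\le1$. Every neighbor $m$ satisfies $|v(m)-v(p)w(m)|=|v(\bar m)|<1$, hence $0\le v(m)\le w(m)$. So $v$ is a splitting.

Let $d=3$, and suppose that $w$ has no splitting. By Proposition \ref{prop:nb}, the neighbors of $f_\sigma$ span $M_\RR$, since $\tau_w$ contains no line. Only finitely many $v\in N$ satisfy $0\le v\le w$ on three fixed independent neighbors. Each of these, apart from $0$ and $w$, violates the inequalities on a further neighbor. Thus finitely many neighbors certify that $f_\sigma$ is unsplit, and each of them is certified to be a neighbor by two points of $\Omega_{f_\sigma}$.

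Lemma \ref{lem:approx} now gives a strictly convex unsplit gauge $f'$ with $\Omega_{f'}\subset\Omega_{f_\sigma}$. By Proposition \ref{prop:ties} it has two independent ties. They are ties of $f_\sigma$ by Lemma \ref{lem:nb}, so $\tau_w$ is a ray by \eqref{eq:dim}.
\end{proof}

\begin{cor}\label{cor:ess}
Under the hypothesis of either theorem, if $E_w$ is essential, then it appears on $\FBt_{(\infty)}(X)$.
\end{cor}

\begin{proof}
Apply Lemma \ref{lem:ess}.
\end{proof}

\begin{cor}\label{cor:small}
If $d=3$, then $\FBt_{(\infty)}(X)$ has isolated singularities and a small toric resolution.
\end{cor}

\begin{proof}
An element $w$ of the Hilbert basis of a cone $\tau\in\Delta$ has no splitting, since $\tau_w\subset\tau$. By Theorem \ref{thm:three}, it spans a ray of $\tau$. In particular, the two-dimensional cones of $\Delta$ are smooth. By a theorem of Seb\H{o} \cite{Seb}, every strongly convex rational polyhedral cone of dimension three has a smooth subdivision whose rays are spanned by Hilbert basis elements. Applied to the maximal cones of $\Delta$, these subdivisions add no ray, so they glue to a small resolution.
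\end{proof}

\begin{cor}\label{cor:gor}
Let $X$ be Gorenstein. Every essential divisor of discrepancy at most one appears on $\FBt_{(\infty)}(X)$. If $d=4$, every BGS essential divisor appears.
\end{cor}

\begin{proof}
Let $a\in M$ take the value $1$ on all primitive ray generators of $\sigma$. Then $a\in C^\circ$, and $E_w$ has discrepancy $w(a)-1$. This proves the first assertion.

Let $d=4$, and let $w$ be a Hilbert basis element with $w(a)\ge3$. Triangulate the lattice polytope $\sigma\cap\{a=1\}$ using all its lattice points. Then $w=\sum_{i=1}^4c_iu_i$ with $c_i\ge0$, where the $u_i$ are the vertices of one simplex. Since $w$ is indecomposable, all $c_i<1$. Thus $\sum c_i=3$ and all $c_i>0$. But then $\sum(1-c_i)u_i$ is an interior lattice point of the simplex, a contradiction.
\end{proof}

The next example completes the proof of Theorem \ref{thm:main}.

\begin{example}\label{exa:sharp}
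Let $M\subset\RR^4$ be generated by
\[
(1,0,0,0),\quad(0,3,0,0),\quad(0,\tfrac32,1,0),\quad(0,1,0,1).
\]
Let $w$ be the last coordinate, $p:=(0,0,0,1)$ and $V=\RR^3$. Define $\sigma$ by $f_\sigma=12f$, where
\[
f(y):=\max\{3|y_2-3y_1|,\ |y_2|+20|y_3|\}.
\]
Then $a:=3p\in C^\circ\cap M$ and $w(a)=3$. Put $\phi(y):=\min_{s\in M}f(y-\bar s)$. Every $\bar s$ has a lift of level $1$, $2$ or $3$, so
\[
\{f=\phi\}\subset\Omega_{f_\sigma}\subset\{f<\phi+\tfrac14\}.
\]
We have $f=\phi=\frac32$ at $\pm(\frac12,\frac32,0)$ and $f=\phi=5$ at $(\pm\frac12,0,\frac14)$. Hence $(1,3,0)$ and $(1,0,0)$ are ties.

We claim that every tie $\ell$ has $\ell_3=0$. Translating by $\ZZ^2\times0$, we can make $|y_2|\le\frac12$ and $|y_2-3y_1|\le\frac32$. Thus
\[
\phi(y)\le\max\{\tfrac92,\ \tfrac12+20|y_3|\},
\]
and $\phi\le\frac{21}2$ everywhere by periodicity. In particular $|y_3|<1$ on $\Omega_{f_\sigma}$. Suppose that $y,\,y-\ell\in\Omega_{f_\sigma}$ with $\ell\in\Lambda$ and $\ell_3\ne0$. Then $\ell_3=\pm1$, so $|\ell_2|\ge\frac32$. At one of the two points $f\ge10$, so $\phi(y)=\phi(y-\ell)>9$. Therefore
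\[
|y_2|+20|y_3|<\phi(y)+\tfrac14\le\tfrac34+20|y_3|.
\]
This gives $|y_2|<\frac34$, and likewise $|y_2-\ell_2|<\frac34$, a contradiction.

Hence $\dim\tau_w=2$. Every $v\in\tau_w\cap N$ vanishes on the first two coordinate axes, so $v(p)=v(0,1,0,1)\in\ZZ$. A splitting would satisfy $0<v(p)<1$, so there is none.
\end{example}

In the rest of the paper, $\sigma=\RR^d_{\ge0}$ and $N\supset\ZZ^d$. We write elements of $\ZZ^d\supset M$ as Laurent monomials. Call a monomial with nonnegative exponents \emph{reduced} if it has the least level among such monomials in its class modulo $M$. The map $m\mapsto\lfloor x\rfloor-m$ identifies the points optimal at $x$ with the reduced monomials in the class of $\lfloor x\rfloor$. So the ties are the quotients of distinct reduced monomials of the same class. If $m\in M$ has positive level, then no multiple of its numerator is reduced. From now on, $x,y,z,t$ denote variables.

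\begin{example}\label{exa:95}
Let $w:=\frac1{95}(7,52,69,78)$ and $N:=\ZZ^4+\ZZ w$. If $w$ were a sum of two nonzero points of $\sigma\cap N$, one of them would lie in $[0,1)^4$ with first coordinate $\frac1{95}$, $\frac2{95}$ or $\frac3{95}$. These points are
\[
\tfrac1{95}(1,21,37,79),\qquad\tfrac1{95}(2,42,74,63),\qquad\tfrac1{95}(3,63,16,47).
\]
Each exceeds $w$ in some coordinate, so $E_w$ is essential.

Give $t,x,y,z$ the degrees $7,52,69,78$. The Laurent monomials
\[
xz/t^5,\quad yz/x,\quad x^2y/z,\quad xy^2,\quad y^3/t^{16},\quad x^4/(zt^5),\quad z^3/(yt^{10})
\]
have degree $95$ or $190$. So a reduced monomial is a power of $t$ times one of the following:
\[
\begin{array}{c|ccccccccc}
&1&x&x^2&x^3&y&xy&y^2&z&z^2\\\hline
\text{degree}&0&52&104&156&69&121&138&78&156\\
\text{degree mod }7&0&3&6&2&6&2&5&1&2
\end{array}
\]
Comparing residues, we see that all ties lie in the group generated by $x^2/(yt^5)$ and $z^2/x^3$. Hence $E_w$ appears on no F-blowup. The interior lattice point $a=t^{16}xy^2z$ has $w(a)=4$.

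Now add two variables of degrees $83$ and $91$, and define $w$ and $N$ in the same way. The six degrees sum to $380$, so this sixfold is Gorenstein. The first four coordinates again show that $E_w$ is essential. Substituting $yt^2$ and $t^{13}$ for the new variables preserves degrees and reducedness, and has a kernel of rank two. So the ties have rank at most four, and $E_w$ appears on no F-blowup.
\end{example}

\begin{thm}\label{thm:surface}
For every $d\ge4$, there are a lattice $N\supset\ZZ^d$ and an element $w\in\sigma^\circ$ of the Hilbert basis of $\sigma\cap N$ such that the center of $E_w$ on every F-blowup has dimension at most two.
\end{thm}

\begin{proof}
\emph{Construction.} Use variables $x,y,z,t_1,\dots,t_{d-3}$, and put $T:=\prod t_i$. Choose $n>0$ with $q:=n^2+n-1>3^d(4n+3)$, and put $r:=2q+1$. Define linear forms $\deg$ and $\eta$, both zero on the $t_i$, by their values on $x,y,z$:
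\[
\deg=(q,\ q+n,\ q-n+1),\qquad\eta=(-1,\ r,\ r).
\]
Let $\mathcal R\subset\ZZ/q$ consist of the residues of $\pm\deg y^j$ $(0\le j\le n)$ and $\pm\deg z^j$ $(1\le j\le n+1)$. It has at most $4n+3$ elements. Choose positive integers $\theta_1,\dots,\theta_{d-3}$ such that
\begin{equation}\label{eq:theta}
\Bigl|\sum\epsilon_i\theta_i\Bigr|>r^2\quad\text{and}\quad\sum\epsilon_i\theta_i\notin\mathcal R\pmod q
\end{equation}
for all nonzero $\epsilon\in\{0,\pm1\}^{d-3}$. This can be done successively, since each $\theta_i$ need only be large and avoid fewer than $q$ residues. For a large integer $\delta$, set
\[
v_i:=\frac{\eta+\operatorname{ord}_{t_i}}\delta,\qquad w:=\frac{\deg+\sum\theta_iv_i}r,\qquad N:=\ZZ^d+\ZZ w+\sum\ZZ v_i.
\]
Then $w\in\sigma^\circ$, $w(x)<\frac12$ and $w(t_i)=O(1/\delta)$. Here and below, implied constants are independent of $\delta$.

For a Laurent monomial $g$ in $x,y,z$, put $\hat g:=gT^{-\eta(g)}$. All $v_i$ vanish on $\hat g$. So if $r$ divides $\deg g$, then $\hat g$ belongs to $M$ and has level $\deg g/r$. The monomials
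\[
g_1:=yz,\qquad g_2:=y^{n+1}/x^n,\qquad g_3:=z^{n+2}/x^{n-1}
\]
have degree $r$, and their exponent vectors have determinant $r\ne0$.

\emph{The vector $w$ is in the Hilbert basis.} Let $w=v+v'$ with $v,v'\in\sigma\cap N$. Both summands are $O(1/\delta)$ on the $t_i$. So for large $\delta$ the integers $v(\hat g_1)$ and $v'(\hat g_1)$ are nonnegative. Their sum is $1$, and we may assume $v(\hat g_1)=0$. Then $v(y),v(z)=O(1/\delta)$. Next,
\[
v(\hat g_3)-v(\hat g_2)=v(x)+O(1/\delta)
\]
is an integer and $0\le v(x)<\frac12$, so $v(x)=O(1/\delta)$ as well. The integers $v(\hat g_j)$ therefore all vanish. Hence $v$ vanishes on $\hat x=xT$, $\hat y$ and $\hat z$. As $v\in\sigma$, this gives first $v(x)=v(t_i)=0$ and then $v=0$.

\emph{Reduced monomials.} Since $\gcd(q,r)=1$, there are $0\le j,j'<r$ such that $x^jy$ and $x^{j'}z$ have degree divisible by $r$. The form $\eta$ is positive on these two monomials and on $g_1,g_2,g_3$. For each of these five monomials $g$, the numerators of $g$ and $\hat g$ thus agree. It follows that a reduced monomial is, up to powers of the $t_i$, of one of the forms
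\[
x^\alpha,\qquad x^\alpha y^\beta\ \ (\alpha<r,\ \beta\le n),\qquad x^\alpha z^\beta\ \ (\alpha<r,\ \beta\le n+1).
\]
Its degree lies in $\mathcal R$ modulo $q$, and is less than $r^2$ in the last two cases.

For each $i$, choose $0\le j_i<r$ with $j_iq\equiv\theta_i\pmod r$. Also choose $j_0$ with $j_0q-\sum\theta_i\in r\ZZ_{>0}$. The elements
\[
t_i^\delta(xT)^{-j_i}\qquad\text{and}\qquad(xT)^{j_0}T^{-\delta}
\]
belong to $M$ and have positive level. Hence, once $\delta\ge j_0$, no reduced monomial is divisible by $t_i^\delta$ or $x^{j_0}$. So $\eta=O(1)$ on reduced monomials, and $-\frac12<v_i<\frac32$ on them for large $\delta$.

\emph{Ties.} Let $u/u'$ be a tie, with $u$ and $u'$ reduced. Then $\epsilon_i:=v_i(u/u')\in\{0,\pm1\}$, and
\[
\deg u'-\deg u=\sum\epsilon_i\theta_i.
\]
Suppose $\epsilon\ne0$. By \eqref{eq:theta} and symmetry, we may assume that this number exceeds $r^2$. Then $u'$ involves neither $y$ nor $z$, so $\sum\epsilon_i\theta_i\equiv-\deg u\pmod q$. This contradicts \eqref{eq:theta}. Hence the $d-2$ independent forms $w,v_1,\dots,v_{d-3}$ vanish on all ties. The theorem follows from \eqref{eq:dim} and Proposition \ref{prop:fan}.
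\end{proof}

The following questions remain open.

\begin{problem}
Does an essential divisor $E_w$ appear on $\FBt_{(\infty)}(X)$ whenever $w(a)=3$ for some $a\in C^\circ\cap M$? Can an essential divisor have a curve or a point as its center when $d\ge4$?
\end{problem}

\end{document}
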